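# Photoacoustic tomography with unknown attenuation and sound speed from partial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniqueness results for photoacoustic tomography in attenuating media usually take the attenuation and the sound speed as given. We prove that both can be recovered from the photoacoustic signal itself. The setting is an unbounded domain with a partially reflecting boundary that contains a straight tube, of arbitrarily small width, with a detector on its wall. The rest of the domain may be a cavity, a half-space or a cone. Under an explicit condition on the tube and the detector, one nonzero signal determines a bounded measurable sound speed and an arbitrary completely monotone attenuation kernel. The signal may be recorded on an arbitrarily small set and from an arbitrarily late time on. For viscous damping, relaxation laws and power laws, every nonzero source produces such a signal and is determined as well. No visibility, convexity, smallness or genericity assumption is made on the unknowns. We also show that with a transparent boundary in $\mathbb R^3$ the speed and the damping are not determined, even by complete data and a known nonnegative source.

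## 1. Introduction

In photoacoustic tomography (PAT) a laser pulse creates an initial pressure $f$ inside a body, and $f$ is to be found from the waves recorded outside. The theory is well developed when the medium is known. Stefanov and Uhlmann [28] settled the case of a variable speed $c$ without attenuation. Damping was studied in [18, 25], and attenuation with memory in [1, 2]. Palacios [26] treated partial data for the damped wave equation under a visibility condition, in two geometries: a bounded region with transparent boundary, and an unbounded region with partially reflecting boundary.

In practice the speed and the attenuation of the tissue are unknown, and one would like to obtain them from the same measurement. Even without attenuation, the joint recovery of $c$ and $f$ is difficult, and its linearization is unstable [29]. In one dimension there are uniqueness results based on inverse spectral theory [15]. In higher dimensions the published results known to us restrict the unknowns. They assume radial speeds [16], ordered or specially structured speeds [20, 21, 22], a product structure of the source [7, 8, 22], or a prescribed relation between $c$ and $f$ [23]. Memory kernels have been studied with active measurements, in which the experimenter controls infinitely many sources; see [11] and the references there.

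The goal of this paper is Theorem 2, which recovers the speed, the attenuation law and the source together from one measurement in the second geometry of [26]. Its geometric hypotheses concern only the apparatus. We reduce the problem to the following known result, due to [27, 30] for $n\ge3$ and to [5, 6] for $n=2$.

**Theorem 1.** *Let $\Omega_0\subset\mathbb R^n$, $n\geq2$, be a bounded smooth domain and let $q_1,q_2\in L^\infty(\Omega_0)$ be nonnegative. If $-\Delta+q_1$ and $-\Delta+q_2$ have the same Dirichlet-to-Neumann map on $\partial\Omega_0$, then $q_1=q_2$.*

This theorem needs infinitely many independent waves at each frequency, whereas PAT provides only one. We obtain the others from the tube. The Laplace transform of the signal has a square root branch point at the cut-off frequency of each transverse mode. Going around that point changes the signal by a multiple of the response of the medium to that mode. The multiple depends on the unknown source and may vanish. We show that the absorption of the detector couples every two modes, whatever the medium, so that two such turns reveal the response to any mode.

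Analytic continuation in domains with cylindrical ends is classical. It was used for inverse problems with controlled incident waves by Eskin, Ralston and Yamamoto [14] and by Isozaki, Kurylev and Lassas [19]. Christiansen and Taylor [10] determined obstacles in waveguides from one or two entries of the scattering matrix. The density argument leading to Theorem 1 follows Ammari and Uhlmann [3].

## 2. Inverse problem and main result

Write $x=(y,z)\in\mathbb R^{n-1}\times\mathbb R$, $n\geq2$. Let $\Omega$ be a connected Lipschitz domain containing a tube
$$
Z=\Sigma\times(-d,\infty),\qquad \partial\Sigma\times(-d,\infty)\subset\partial\Omega,
$$
where $d>0$ and $\Sigma$ is a bounded Lipschitz domain. We assume that, outside a large ball, $\Omega\setminus Z$ is either empty or coincides with a cone $\{x_*+\rho\theta:\rho>0,\ \theta\in\Theta\}$ over a Lipschitz domain $\Theta\subset S^{n-1}$. Examples are:

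- a cavity with one open side, such as the half-strip used in the simulations of [26];
- a half-space with a narrow tube drilled in its wall;
- the whole space minus a thin conical needle with a bore along its axis.

The detector is described by a continuous, compactly supported impedance $\lambda\ge0$ on $\partial\Omega$. Observations are made on a nonempty relatively open set $\Gamma\subset\{\lambda>0\}$.

Let $e_0,e_1,\dots$ be real orthonormal Neumann eigenfunctions of $\Sigma$, with eigenvalues $0=\sigma_0^2<\sigma_1^2\le\cdots$ and $\sigma_j\geq0$. They are continuous on $\overline\Sigma$.

**Definition 1.** The apparatus is *asymmetric* if:

1. the eigenvalues $\sigma_j^2$ are simple;
2. on $\operatorname{supp}\lambda\cap\overline Z$ the function $z$ attains its maximum at exactly one point, which we place at $x_0=(y_0,0)$, and $e_j(y_0)\neq0$ for all $j$.

In the plane this says only that the detector reaches farther into the tube on one wall than on the other. For $n\ge3$, condition 1 holds for generic smooth $\Sigma$ [17], and for rectangles whose squared aspect ratio is irrational. By unique continuation no $e_j$ vanishes on an open subset of $\partial\Sigma$, so the nonvanishing in condition 2 holds for a dense set of points $y_0$.

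The body lies in a smooth domain $\Omega_0\Subset\Omega$ such that $\overline\Omega_0\cap\overline Z=\emptyset$ and $\Omega\setminus\overline\Omega_0$ is connected. All of the above is known. The unknowns are a real source $f\in L^2(\Omega_0)$, extended by zero, and a medium of the following kind.

**Definition 2.** A *medium* is a pair $(c,a)$ with $c>0$, $c^{\pm1}\in L^\infty(\Omega)$ and
$$
a(t,x)=\int_{[0,\infty)}e^{-rt}\,m_x(dr),\qquad \operatorname*{ess\,sup}_x\int\frac{m_x(dr)}{1+r}<\infty .
$$
Here $m_x$ is a measurable family of nonnegative measures, and $c=1$, $m_x=0$ outside $\Omega_0$.

The pressure solves
$$
\begin{cases}
\partial_t^2u+a*\partial_t^2u-c^2\Delta u=f\,\delta'(t)&\text{in }\mathbb R\times\Omega,\\
\partial_\nu u+\lambda\,\partial_tu=0&\text{on }\mathbb R\times\partial\Omega,\\
u=0&\text{for }t<0,
\end{cases}\tag{1}
$$
where $*$ is convolution in time. If $a$ does not depend on $t$, this is the damped wave equation with Cauchy data $(f,-af)$, as in [18, 26]. For a fixed $T\ge0$ the observation is
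$$
\Lambda_{c,a}f:=u|_{(T,\infty)\times\Gamma}.
$$

Put $\hat a(s,x)=\int(s+r)^{-1}m_x(dr)$. We single out two classes of kernels.

- **(R)** *Relaxation laws:* all $m_x$ are supported in one bounded interval $[0,r_0]$. This includes viscous damping and kernels of Nachman–Smith–Waag type [24] with variable relaxation times.
- **(P)** *Power laws:* $\hat a(s,x)=b(x)s^{-\beta(x)}$, with $b\ge0$ bounded and $0<\beta_0\le\beta(x)\le1$.

**Theorem 2.** *Assume that the apparatus is asymmetric and that $\Lambda_{c_1,a_1}f_1=\Lambda_{c_2,a_2}f_2$.*

*(a) If this signal is not identically zero, then $c_1=c_2$ and $a_1=a_2$. It is not identically zero whenever $f_1\ge0$ and $f_1\neq0$.*

*(b) If $a_1$ is of class (R) or (P) and $f_1\ne0$, then*
$$
(c_1,a_1,f_1)=(c_2,a_2,f_2).
$$

The coefficients may be discontinuous, the speed may be trapping, and the form of the attenuation law need not be known. Part (b) applies in particular to the lossless and to the damped wave equation. The theorem is qualitative: it uses an infinite time interval, and we prove no stability estimate.

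Some assumption on the geometry is needed, as the next result shows.

**Theorem 3.** *Let $f\in C_0^\infty(\mathbb R^3)$ be radial and supported in $\{|x|<1\}$. There is an infinite-dimensional family of distinct smooth pairs $(c,a)$, with $a=a(x)\ge0$ and $(c,a)=(1,0)$ for $|x|\geq2$, such that the solutions of*
$$
u_{tt}+au_t-c^2\Delta u=0\ \text{ in }(0,\infty)\times\mathbb R^3,\qquad (u,u_t)|_{t=0}=(f,-af),
$$
*all coincide on $[0,\infty)\times\{|x|\ge2\}$. The family can be taken arbitrarily close to $(1,0)$ in $C^\infty$.*

Neither theorem addresses the lossless joint problem in the whole space.

## 3. Preliminaries and organization of the paper

Let $\mathbb C_+=\{\operatorname{Re}s>0\}$ and
$$
q(s)=c^{-2}s^2\,(1+\hat a(s,\cdot)),\qquad F=c^{-2}f .
$$
The map $s\mapsto q(s)\in L^\infty(\Omega)$ is holomorphic in $\mathbb C\setminus(-\infty,0]$. On $H^1(\Omega)$ consider the symmetric bilinear form
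$$
B_s(v,w)=\int_\Omega(\nabla v\cdot\nabla w+q(s)vw)\,dx+s\int_{\partial\Omega}\lambda vw\,dS .
$$
We identify forms with operators into the dual space. Since $\operatorname{Re}(s\hat a)\geq0$ in $\mathbb C_+$,
$$
\operatorname{Re}\big(\bar sB_s(v,\bar v)\big)\ge \operatorname{Re}s\int_\Omega\big(|\nabla v|^2+c^{-2}|s|^2|v|^2\big)dx .
$$
Hence $\hat u(s)=B_s^{-1}(sF)$ is holomorphic in $\mathbb C_+$, with $\|\hat u(s)\|_{H^1}\le C(1+|s|)/\operatorname{Re}s$. It is therefore the Laplace transform of a distribution with values in $H^1(\Omega)$, supported in $t\ge0$. This is our solution of (1).

Let $Z_+=\Sigma\times(0,\infty)$, and for $s\in\mathbb C_+$ set
$$
\mu_j=\sqrt{s^2+\sigma_j^2}\quad(\operatorname{Re}\mu_j>0),\qquad \ell_j(v)=\int_\Sigma v(y,0)e_j(y)\,dy,
$$
$$
G_j=B_s^{-1}\ell_j,\qquad N_{jk}=\ell_k(G_j)=N_{kj}.
$$
Thus $G_j$ is the response to a source of profile $e_j$ on the section $z=0$. An $H^1$ solution of $(-\Delta+s^2)w=0$ in $Z_+$ with Neumann condition on the wall has the form
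$$
w=\sum_{j\geq0}\ell_j(w)\,e^{-\mu_jz}e_j(y).\tag{2}
$$

**Lemma 1.** *Let $s\in\mathbb C_+$ and $w\in H^1(\Omega)$. Suppose that $B_s(w,v)=\sum\alpha_k\ell_k(v)$, a finite sum, for all $v$ vanishing near $\overline\Omega_0$.*

*(i) If $w=0$ on $\Gamma$, then $w=0$ outside $\overline\Omega_0$ and all $\alpha_k$ vanish.*

*(ii) If all $\alpha_k$ vanish and $\ell_j(w)=0$ for all $j\ge1$, then $w=0$ outside $\overline\Omega_0$.*

The hypothesis involves $B_s$ only where the medium is known.

*Proof.* (i) By the Robin condition, the extension of $w$ by zero across $\Gamma$ is a weak solution of $(-\Delta+s^2)w=0$ near each point of $\Gamma$. Solutions are analytic, so $w=0$ in the connected set $\Omega\setminus(\overline\Omega_0\cup\overline{Z_+})$. Then $w=0$ in $Z_+$ by (2), and the equation gives $\alpha_k=0$.

(ii) By (2) and analyticity, $w=Ce^{-sz}$ throughout $Z$. Its normal derivative vanishes on the wall, so the Robin condition gives $C\lambda=0$ there. Thus $C=0$, and analyticity finishes the proof. ∎

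Section 4 contains the two main tools: continuation around the cut-off frequencies, and the coupling of modes by the detector. Theorem 3 is proved in Section 5 and Theorem 2 in Section 6.

## 4. Cut-off frequencies and mode coupling

### 4.1. Continuation around the cut-off frequencies

We first pass to a bounded domain. Let $D$ be obtained from $\Omega$ by removing $\overline{Z_+}$ and, if there is a cone, its part $\rho\ge R$. Take $R$ so large that $\Omega_0$, $\operatorname{supp}\lambda$ and the non-conical part of $\Omega\setminus Z$ stay away from the removed piece of the cone.

Let $Y_l$ be real orthonormal Neumann eigenfunctions of $\Theta$, and write their eigenvalues as $\nu_l^2-(n-2)^2/4$ with $\nu_l\geq0$. The decaying solutions in the cone are $\rho^{1-n/2}K_{\nu_l}(s\rho)Y_l$, where $K_\nu$ is the modified Bessel function. Put
$$
p_l(v)=R^{\frac{n-1}2}\int_\Theta v(x_*+R\theta)Y_l\,d\theta,\qquad
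\kappa_l(s)=\frac{n-2}{2R}-\frac{sK'_{\nu_l}(sR)}{K_{\nu_l}(sR)} .
$$
For a finite set $J\subset\{1,2,\dots\}$ define on $H^1(D)$
$$
\begin{aligned}
B_s^J(v,w)={}&\int_D(\nabla v\cdot\nabla w+q(s)vw)\,dx+s\int_{\partial\Omega}\lambda vw\,dS+\sum_l\kappa_l\,p_l(v)p_l(w)\\
&+\sum_{j\notin J}\mu_j\ell_j(v)\ell_j(w)-\sum_{j\in J}\mu_j\ell_j(v)\ell_j(w).
\end{aligned}
$$
The sum over $l$ is absent if there is no cone.

By separation of variables in the removed regions, $B_s^\emptyset$ is invertible for $s\in\mathbb C_+$, and
$$
(B_s^\emptyset)^{-1}(sF)=\hat u(s)|_D,\qquad (B^\emptyset_s)^{-1}\ell_j=G_j|_D .
$$
Each $B_s^J$ is a finite-rank perturbation of $B_s^\emptyset$. Write $U_J(s)=(B_s^J)^{-1}(sF)$ whenever the inverse exists. Superscripts $1,2$ refer to the two triples in Theorem 2.

**Proposition 1.** *For each $J$, the form $B_s^J$ is invertible outside a discrete subset of $\mathbb C_+$. If $\Lambda_{c_1,a_1}f_1=\Lambda_{c_2,a_2}f_2$, then*
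$$
U_J^1-U_\emptyset^1=U_J^2-U_\emptyset^2\quad\text{on }\Gamma\tag{3}
$$
*as meromorphic functions in $\mathbb C_+$.*

*Proof.* The trace of $u_1-u_2$ on $\Gamma$ is supported in $0\le t\le T$. Its Laplace transform $E(s)$ is therefore entire. We prove by induction on the size of $J$ both the invertibility and the identity
$$
(U^1_J-U^2_J)|_\Gamma=E .\tag{4}
$$
Both hold for $J=\emptyset$. Suppose that they hold for $J$, and let $k\geq1$, $k\notin J$.

Fix a small disc $V$ centered at $i\sigma_k$. The following functions extend holomorphically from $V\cap\mathbb C_+$ to $V$.

- The coefficient $q$, since $V$ avoids $(-\infty,0]$.
- Each $\mu_j$ with $j\neq k$, since $\sigma_j\ne\sigma_k$. Moreover $\mu_j-\sigma_j$ is bounded on $V$ uniformly in $j$.
- Each $\kappa_l$, and $\kappa_l-\nu_l/R$ is bounded on $V$ uniformly in $l$.

The last item follows from standard facts [13, Ch. 10]. The function $K_\nu$ has no zeros with $|\arg w|\le\pi/2$. One has $-wK_\nu'/K_\nu=\nu+wK_{\nu-1}/K_\nu$. Finally, as $\nu\to\infty$, $K_\nu(w)$ is asymptotic to $\frac12(\nu-1)!\,(w/2)^{-\nu}$, locally uniformly in $\mathbb C\setminus(-\infty,0]$.

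For small $\zeta\in\mathbb C$ put $s(\zeta)=i\sqrt{\sigma_k^2-\zeta^2}$. Let $\mathcal B(\zeta)$ be $B^J_{s(\zeta)}$ with $\mu_k$ replaced by $\zeta$. It is holomorphic near $\zeta=0$. Its difference from the fixed bounded coercive form
$$
\int_D(\nabla v\cdot\nabla w+vw)\,dx+\sum_j\sigma_j\ell_j(v)\ell_j(w)+\sum_l\frac{\nu_l}R\,p_l(v)p_l(w)
$$
is bounded on $L^2(D)\times L^2(\partial D)$, hence compact on $H^1(D)$. So $\mathcal B$ is a holomorphic Fredholm family of index zero.

If $\zeta$ lies in the open first quadrant, then $s(\zeta)\in\mathbb C_+$ and $\mu_k=\zeta$. If it lies in the open third quadrant, then $s(\zeta)\in\mathbb C_+$ and $\mu_k=-\zeta$. Thus $\mathcal B(\zeta)$ equals $B^J_{s(\zeta)}$ in the first case and $B^{J\cup\{k\}}_{s(\zeta)}$ in the second.

By the induction hypothesis, $\mathcal B$ is invertible somewhere in the first quadrant. By the analytic Fredholm theorem, $\mathcal B^{-1}$ is meromorphic in a full disc about $0$. Since $E(s(\zeta))$ is holomorphic there, (4) continues from the first quadrant to the third.

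This gives both assertions for $J\cup\{k\}$ on an open subset of $\mathbb C_+$. The analytic Fredholm theorem and the identity theorem extend them to all of $\mathbb C_+$. Subtracting (4) for $\emptyset$ from (4) for $J$ gives (3). ∎

### 4.2. Coupling of the modes by the detector

Let $W=\partial\Sigma\times(-d,0)$ and $I(s)=\int_W\lambda e^{2sz}\,dS>0$ for $s>0$.

**Proposition 2.** *For every medium and all $j\neq k$,*
$$
N_{jk}(s)=-\frac{I(s)}{4s}\big(e_j(y_0)e_k(y_0)+o(1)\big)\qquad\text{as }s\to+\infty .
$$
*In particular, the zeros of $N_{jk}$ in $\mathbb C_+$ are isolated.*

*Proof.* Since $x_0\in\operatorname{supp}\lambda$, for each $\varepsilon>0$ we have $I(s)\ge c_\varepsilon e^{-\varepsilon s}$. Outside any neighborhood of $x_0$, the function $z$ has a negative upper bound on $\operatorname{supp}\lambda\cap\overline W$. Hence the probability measures $I(s)^{-1}\lambda e^{2sz}dS$ on $\overline W$ converge weakly to $\delta_{x_0}$.

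Also $\lambda(x_0)=0$, because $\lambda$ is continuous and vanishes on the wall for $z>0$. Consequently
$$
\int_W\lambda^2e^{2sz}\,dS=o(I(s)).\tag{5}
$$

Choose a smooth $\chi(z)$ with $0\le\chi\le1$, equal to $1$ for $z\ge-d/2$ and to $0$ for $z\le-3d/4$. Put
$$
g_j=\frac{\chi(z)}{2\mu_j}e^{-\mu_j|z|}e_j(y)\ \text{ in }Z,\qquad g_j=0\ \text{ elsewhere}.
$$
Since $q=s^2$ in $Z$, we have $B_sg_j=\ell_j+\mathcal R_j$, where
$$
\mathcal R_j(v)=s\int_W\lambda g_jv\,dS+\int_Z\eta_jv\,dx .
$$
The function $\eta_j$ contains the derivatives of $\chi$. It is supported in $z\le-d/2$ and satisfies $\|\eta_j\|_{L^2}\le Ce^{-sd/2}$.

Thus $G_j=g_j-B_s^{-1}\mathcal R_j$. For $j\ne k$ we have $\ell_k(g_j)=0$, and the symmetry of $B_s$ gives
$$
N_{jk}=-\mathcal R_j(G_k)=-\mathcal R_j(g_k)+\mathcal R_j(B_s^{-1}\mathcal R_k).\tag{6}
$$
Because $\mu_j=s+O(1/s)$, the weak convergence above yields
$$
\mathcal R_j(g_k)=\frac{s}{4\mu_j\mu_k}\int_W\lambda\chi^2e^{(\mu_j+\mu_k)z}e_je_k\,dS+O(e^{-sd})
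=\frac{I(s)}{4s}\big(e_j(y_0)e_k(y_0)+o(1)\big).
$$

For real $s\geq1$, the form $B_s$ is an inner product on real $H^1(\Omega)$. The trace inequality on $\Sigma\times(-d,0)$ gives $\|v\|_{L^2(W)}^2\le Cs^{-1}B_s(v,v)$. By (5), the corresponding dual norm of $\mathcal R_j$ satisfies
$$
\|\mathcal R_j\|_*^2\le Cs\int_W\lambda^2g_j^2\,dS+Ce^{-sd}=o\big(I(s)/s\big).
$$
The last term of (6) is at most $\|\mathcal R_j\|_*\|\mathcal R_k\|_*$ in modulus, which proves the expansion. Finally, $N_{jk}$ is holomorphic in $\mathbb C_+$ and $e_j(y_0)e_k(y_0)\neq0$. ∎

## 5. Bounded geometry with transparent boundary

*Proof of Theorem 3.* We use an undistorted progressing wave, in the sense of [12, Ch. VI]. Let $\rho=|x|$ and $\varepsilon>0$. Choose a smooth function $\vartheta$ on $[0,\infty)$ such that
$$
\vartheta(\rho)=(1+\varepsilon)\rho\ \text{ on }[0,1],\qquad \vartheta''<0\ \text{ on }(1,2),\qquad \vartheta'=1\ \text{ on }[2,\infty).
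$$
For $\psi\in C_0^\infty(\{5/4<\rho<7/4\})$ small in $C^2$, define
$$
\tau=\vartheta(\rho)+\psi,\qquad c=|\nabla\tau|^{-1},\qquad a=-c^2\Big(\Delta\tau-\frac2\rho\,\partial_\rho\tau\Big).
$$
In the unit ball $(c,a)=((1+\varepsilon)^{-1},0)$, and for $\rho\ge2$ we have $(c,a)=(1,0)$. When $\psi=0$ we have $a=-c^2\vartheta''$, which is positive for $1<\rho<2$. Thus $a\ge0$ and $\partial_\rho\tau>0$ for all small $\psi$.

For any smooth $g$ and $\rho>0$,
$$
\Delta\frac{g(\tau-t)}\rho=\frac{|\nabla\tau|^2g''+(\Delta\tau-2\rho^{-1}\partial_\rho\tau)\,g'}{\rho}
=c^{-2}(\partial_t^2+a\partial_t)\frac{g(\tau-t)}\rho .
$$
Let $g$ be the odd function with $g((1+\varepsilon)\rho)=\rho f(\rho)/2$, and put
$$
u=\frac{g(\tau-t)+g(\tau+t)}\rho .
$$
In the unit ball this is the smooth radial solution of a wave equation with constant speed. For $t\ge0$ the second term is supported in that ball. Hence $u$ solves the damped equation for all $t\geq0$, with Cauchy data $(f,0)=(f,-af)$. For $\rho\ge2$ it does not depend on $\psi$.

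Distinct functions $\psi$ give distinct speeds. Indeed, $c_1=c_2$ means $\nabla(\tau_1+\tau_2)\cdot\nabla(\psi_1-\psi_2)=0$. The field $\nabla(\tau_1+\tau_2)$ has a positive radial component, so its integral curves leave the support of $\psi_1-\psi_2$. Therefore $\psi_1=\psi_2$.

Finally, taking $\varepsilon$, $\vartheta'-1$ and $\psi$ small brings $(c,a)$ as close to $(1,0)$ as desired. ∎

## 6. Unbounded geometry with partially reflecting boundary

### 6.1. Sound speed and attenuation (Proof of Theorem 2: part 1)

Put $h_k(s)=\ell_k(\hat u(s))$. By the definition of $B_s^J$,
$$
U_J=U_\emptyset+\sum_{k\in J}\alpha_{J,k}G_k\ \text{ in }D,\qquad \alpha_{J,k}:=2\mu_k\ell_k(U_J).\tag{7}
$$
Applying $\ell_k$ gives
$$
\frac{\alpha_{J,k}}{2\mu_k}=h_k+\sum_{l\in J}N_{kl}\,\alpha_{J,l},\qquad k\in J.\tag{8}
$$

Suppose that the two signals agree. By (3) and (7), the function $\sum_{k\in J}(\alpha^1_{J,k}G^1_k-\alpha^2_{J,k}G^2_k)\in H^1(\Omega)$ vanishes on $\Gamma$. Lemma 1(i) then shows that
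$$
\alpha^1_{J,k}=\alpha^2_{J,k}=:\alpha_{J,k},\qquad \sum_{k\in J}\alpha_{J,k}(G_k^1-G_k^2)=0\ \text{ outside }\overline\Omega_0 .\tag{9}
$$

*Step 1: the responses to all modes agree.* Assume that the signal is nonzero. By Lemma 1(ii) there is $j\ge1$ with $h_j^1\not\equiv0$. By Propositions 1 and 2, all but countably many $s>0$ have the following properties: every $B_s^J$ is invertible for both media, $h^1_j(s)\neq0$, and $N^1_{jk}(s)\ne0$ for all $k\neq j$. Fix such an $s$. We claim that
$$
G_k^1=G_k^2\ \text{ outside }\overline\Omega_0\quad\text{for all }k\geq1.\tag{10}
$$

If $h_k^1\neq0$, take $J=\{k\}$. Then $\alpha_{J,k}\ne0$ by (8), and (9) gives (10). This covers $k=j$.

If $h^1_k=0$, take $J=\{j,k\}$ and suppose that $\alpha_{J,k}=0$. Equation (8) for $k$ gives $N^1_{kj}\alpha_{J,j}=0$, so $\alpha_{J,j}=0$. Equation (8) for $j$ then gives $h_j^1=0$, a contradiction. Hence $\alpha_{J,k}\neq0$, and (10) follows from (9) and the case $k=j$.

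*Step 2: density.* We work with real-valued functions. The traces of $G^1_k$, $k\ge1$, span a dense subspace of $H^{1/2}(\partial\Omega_0)$. To see this, let $\omega\in H^{-1/2}(\partial\Omega_0)$ annihilate them and put $v=(B_s^1)^{-1}\omega$. By symmetry,
$$
\ell_k(v)=\omega(G^1_k)=0\qquad\text{for all }k\geq1.
$$
Lemma 1(ii) gives $v=0$ outside $\overline\Omega_0$. Hence $B_s^1(v,v)=\omega(v)=0$, so $v=0$ and $\omega=0$.

*Step 3: the coefficients agree.* Each $G_k^i$ solves $(-\Delta+q_i(s))G_k^i=0$ near $\overline\Omega_0$. By (10), $G_k^1$ and $G_k^2$ have the same Cauchy data on $\partial\Omega_0$. By Step 2, the two Dirichlet-to-Neumann maps coincide, and Theorem 1 gives $q_1(s)=q_2(s)$.

By continuity this holds for all $s>0$. For almost every $x$, dominated convergence gives $s^{-2}q_i(s,x)\to c_i^{-2}(x)$ as $s\to\infty$. Thus $c_1=c_2$, and then $\hat a_1=\hat a_2$. Uniqueness of the Laplace transform gives $a_1=a_2$.

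### 6.2. The initial source (Proof of Theorem 2: part 2)

It remains to prove the following statement. With part 1 it gives (a). For (b), it shows that the signal is nonzero, so the media agree; applying it once more to $f_1-f_2$ gives $f_1=f_2$.

**Proposition 3.** *Let $\Lambda_{c,a}f=0$. If $f\ge0$, or if $a$ is of class (R) or (P), then $f=0$.*

*Proof.* Apply (9) to the sources $f$ and $0$ in the same medium. It gives $\alpha_{\{k\},k}=0$, so $h_k\equiv0$ for all $k\ge1$ by (8). By Lemma 1(ii) and interior regularity, $w(s)=\hat u(s)/s$ satisfies, for $s\in\mathbb C_+$,
$$
w(s)\in X:=\{v\in H^2(\mathbb R^n):\operatorname{supp}v\subset\overline\Omega_0\},\qquad L(s)w(s):=(-\Delta+q(s))w(s)=F.\tag{11}
$$

If $f\geq0$, pair (11) at $s=1$ with a positive solution $\Phi$ of $L(1)\Phi=0$ in a large ball. Then $\int F\Phi\,dx=0$, so $f=0$.

Now assume (R) or (P). Let $\mathcal O=\mathbb C\setminus[-r_0,0]$ in the first case and $\mathcal O=\mathbb C\setminus(-\infty,0]$ in the second. Then $q$ is holomorphic in $\mathcal O$, and
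$$
q(s)=c^{-2}s^2(1+o(1))\quad\text{uniformly as }|s|\to\infty .\tag{12}
$$

*Step 1: continuation of $w$.* Let $\varphi=|x-x_1|^2/2$, where $\operatorname{dist}(x_1,\Omega_0)\ge1$. The commutator of the symmetric and antisymmetric parts of $e^{\tau\varphi}\Delta e^{-\tau\varphi}$ is $-4\tau\Delta+4\tau^3|x-x_1|^2$. This gives the standard Carleman estimate
$$
2\tau^{3/2}\|e^{\tau\varphi}v\|_{L^2}\le\|e^{\tau\varphi}\Delta v\|_{L^2},\qquad v\in X,\ \tau>0.\tag{13}
$$
Taking $\tau=(1+\|q(s)\|_\infty)^{2/3}$, and then using $\Delta v=qv-Lv$, we obtain
$$
\|v\|_{H^2}\le C\exp\big(C\|q(s)\|_\infty^{2/3}\big)\|L(s)v\|_{L^2},\qquad v\in X.\tag{14}
$$

So $L(s):X\to L^2$ is injective with closed range, and near each point of $\mathcal O$ it has a holomorphic left inverse $M(s)$. Locally, (11) is solvable exactly where the holomorphic function $F-L(s)M(s)F$ vanishes. Since $\mathcal O$ is connected, $w$ extends to a holomorphic $X$-valued solution of (11) on $\mathcal O$. It is single-valued by injectivity.

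*Step 2: decay of $w$.* Multiplying (11) by $\bar w$ gives
$$
\|\nabla w\|_{L^2}^2+\int q|w|^2dx=\int F\bar w\,dx.\tag{15}
$$
If $\operatorname{Re}s^2\ge0$ and $|s|$ is large, (12) and (15) imply
$$
\|w(s)\|_{L^2}\le C|s|^{-2}.\tag{16}
$$
The two remaining sectors have opening $\pi/2$. In them, (14) gives $\|w(s)\|_{L^2}\le C\exp(C|s|^{4/3})$ for large $|s|$. Since $4/3<2$, the Phragmén–Lindelöf principle applied to $s^2w$ extends (16) to all large $s\in\mathcal O$.

*Step 3: class (R).* By (16), $w$ is holomorphic at infinity and vanishes there. So $w$ and $\Delta w$ have mean zero on the circle $|s|=r_0+1$. In the identity $\Delta w=qw-F$, the term $F$ does not depend on $s$, so it is the mean of $qw$ over this circle. Hence, for almost every $x$,
$$
\oint|\Delta w|^2\,|ds|\le\oint|qw|^2\,|ds|\le C\oint|w|^2\,|ds| .
$$
Square (13) with $v=w(s)$, integrate over the circle, and take $\tau$ large. This gives $w=0$ on the circle, and so $f=0$.

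*Step 4: class (P).* Here $q=c^{-2}(s^2+bs^{2-\beta})$ extends continuously, in $L^\infty$, to the closed upper half-plane. On the real axis $\operatorname{Im}q\le0$, because $s^{2-\beta}=|s|^{2-\beta}e^{-i\pi\beta}$ for $s<0$. By (14) and the identity
$$
L(s)\big(w(s)-w(s')\big)=\big(q(s')-q(s)\big)w(s'),
$$
the function $w$ also extends continuously to the closed upper half-plane.

Let $\phi(s)=\int Fw(s)\,dx$. By (16) and Cauchy's theorem, $\int_{\mathbb R}\phi(s)\,ds=0$. Since $F$ is real, (15) gives
$$
\operatorname{Im}\phi=-\int\operatorname{Im}q\,|w|^2dx\ge0\qquad\text{on }\mathbb R .
$$
Therefore $\phi$ is real on $\mathbb R$. By reflection it extends to an entire function tending to zero at infinity, so $\phi\equiv0$. Now (15) at $s=1$ gives $w(1)=0$, and $f=0$. ∎

## References

[1] S. Acosta, B. Palacios, Thermoacoustic tomography for an integro-differential wave equation modeling attenuation, *J. Differential Equations* 264 (2018).

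[2] S. Acosta, B. Palacios, Inverse photoacoustic tomography problem in media with fractional attenuation, arXiv:2510.03408.

[3] H. Ammari, G. Uhlmann, Reconstruction of the potential from partial Cauchy data for the Schrödinger equation, *Indiana Univ. Math. J.* 53 (2004).

[5] E. Blåsten, O. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, *Inverse Probl. Imaging* 9 (2015).

[6] A. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008).

[7] L. Chen, Y. Jiang, H. Liu, C. Lo, L. Tao, Determining evolutionary equations from a single passive boundary observation, arXiv:2505.08473.

[8] L. Chen, Y. Jiang, H. Liu, L. Tao, S. Zheng, Recovering evolution equations from a single finite-time passive boundary observation, arXiv:2612.41718.

[10] T. Christiansen, M. Taylor, Inverse problems for obstacles in a waveguide, *Comm. Partial Differential Equations* 35 (2010).

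[11] G. Covi, M. de Hoop, M. Salo, Propagation of singularities and inverse problems for the viscoacoustic wave equation, arXiv:2603.24497.

[12] R. Courant, D. Hilbert, *Methods of Mathematical Physics*, Vol. II, Interscience, 1962.

[13] *NIST Digital Library of Mathematical Functions*.

[14] G. Eskin, J. Ralston, M. Yamamoto, Inverse scattering for gratings and wave guides, arXiv:0704.2274.

[15] A. Feizmohammadi, Reconstruction of 1-D evolution equations and their initial data from one passive measurement, *SIAM J. Math. Anal.* (2025).

[16] D. Finch, K. Hickmann, Transmission eigenvalues and thermoacoustic tomography, *Inverse Problems* 29 (2013).

[17] D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations*, Cambridge, 2005.

[18] A. Homan, Multi-wave imaging in attenuating media, *Inverse Probl. Imaging* 7 (2013).

[19] H. Isozaki, Y. Kurylev, M. Lassas, Forward and inverse scattering on manifolds with asymptotically cylindrical ends, *J. Funct. Anal.* 258 (2010).

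[20] Y. Kian, G. Uhlmann, Determination of the sound speed and an initial source in photoacoustic tomography, *Trans. Amer. Math. Soc.* 378 (2025).

[21] C. Knox, A. Moradifam, Determining both the source of a wave and its speed in a medium from boundary measurements, *Inverse Problems* 36 (2020).

[22] H. Liu, G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, *Inverse Problems* 31 (2015).

[23] A. Moradifam, Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint, arXiv:2607.19799.

[24] A. Nachman, J. Smith, R. Waag, An equation for acoustic propagation in inhomogeneous media with relaxation losses, *J. Acoust. Soc. Am.* 88 (1990).

[25] B. Palacios, Reconstruction for multi-wave imaging in attenuating media with large damping coefficient, *Inverse Problems* 32 (2016).

[26] B. Palacios, Photoacoustic tomography in attenuating media with partial data, arXiv:2101.08615.

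[27] A. Nachman, J. Sylvester, G. Uhlmann, An $n$-dimensional Borg–Levinson theorem, *Comm. Math. Phys.* 115 (1988).

[28] P. Stefanov, G. Uhlmann, Thermoacoustic tomography with variable sound speed, *Inverse Problems* 25 (2009).

[29] P. Stefanov, G. Uhlmann, Instability of the linearized problem in multiwave tomography of recovery both the source and the speed, *Inverse Probl. Imaging* 7 (2013).

[30] J. Sylvester, G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, *Ann. of Math.* 125 (1987).
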